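\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Fano}{Fano}

\title{The 27 Lines on a Tropically Smooth Cubic Surface}
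\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $27$ lines on a tropically smooth cubic surface have distinct tropicalizations, over every valued field. This settles a conjecture of Panizzut, Sert\"oz and Sturmfels. We also locate these tropicalizations. Apart from at most two explicit rays, the space of tropical lines on a smooth tropical cubic has exactly $27$ connected components, and each component lifts to exactly one line. For general tropical cubics we determine which member of each component lifts.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field with a real valuation, extended to an algebraic closure $\overline K$. A surface $S\subset\PP^3$ over $K$ is given by a form $F=\sum_m c_m\, m$, where $m$ runs over monomials in $x,y,z,w$. We identify monomials with their exponent vectors. The surface is \emph{tropically smooth} if the Newton polytope of $F$ has dimension three and the numbers $\val(c_m)$ induce a unimodular triangulation $T$ of it. Panizzut, Sert\"oz and Sturmfels \cite[Theorem 3.5]{PSS} treated the octanomial cubics
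\begin{equation}\label{eq:oct}
xy\,(az+bw+ex+fy)\,+\,zw\,(cx+dy+gz+hw)
\end{equation}
over $\QQ_p$ with $p\geq5$. They showed by computation that tropical smoothness forces the $27$ lines to have distinct tropicalizations, and hence to be defined over $\QQ_p$. They conjectured the same for \emph{dense} cubics, which have all $20$ terms \cite[Conjecture 4.1]{PSS}. They also report that Shaw announced a proof for families of complex cubics, by comparing tropical and classical intersection numbers. We know of no published version.

We prove the conjecture for every valued field, every support and every degree (Theorem~\ref{thm:distinct}). The next question is: \emph{which tropical lines are these $27$?} Vigeland \cite{Vig} found smooth tropical cubics with infinitely many tropical lines. He conjectured that the number of isolated lines plus the number of families is $27$, but Hampe and Joswig \cite{HJ} found a surface with $26$ isolated lines and three families; see \cite{PV}. Cueto and Deopurkar \cite{CD} recover the number $27$ by passing to an embedding in $\PP^{44}$.

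We recover it in $\PP^3$, with no genericity assumption (Theorem~\ref{thm:main}). The excess is caused entirely by the tetrahedron
\begin{equation}\label{eq:exc}
\{\,x^3,\ x^2y,\ yzw,\ zw^2\,\}
\end{equation}
and its images under permutations of the variables. We call these \emph{exceptional}. Each one that occurs in $T$ carries a ray of tropical lines. These are known not to lift \cite{BS,Gei}; see also \cite{BK} for obstructions of this kind. We show that the remaining tropical lines form exactly $27$ connected components, and that tropicalization is a bijection from the lines on $S$ to these components.

Section~\ref{sec2} proves the conjecture. Like the approach of Shaw, it compares intersection numbers. We use the semistable models of Helm and Katz \cite{HK}, and a specialization map for divisors as in Cartwright's work \cite{Car}.

Section~\ref{sec3} assigns a class in $\Pic(S)$ to each tropical line, whether it lifts or not. We compute its self-intersection, and we show that the classes correspond to the connected components. The local genus computation is in the spirit of Brugall\'e and Shaw \cite{BS}.

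Section~\ref{sec4} finds the member that lifts in each of the families that occur on general cubics (Theorem~\ref{thm:position}). This answers two questions of Geiger \cite{Gei}. For other families we locate the lift only up to its component. Example~\ref{ex:tie} shows that the tropical surface does not always determine the lift within a component.

\section{Degenerations and Distinct Lines}\label{sec2}

Let $S$ be tropically smooth, and let $U=S\cap\{xyzw\neq0\}$. Its tropicalization $X$ lies in $\RR^3=\RR^4/\RR\one$. We use the min convention of \cite{MS}, and we write $e_x,e_y,e_z,e_w$ for the unit vectors. For $p\in X$, let $\tau(p)$ be the set of monomials that minimize $\val(c_m)+\langle m,p\rangle$. This is an edge, a triangle or a tetrahedron of $T$, according as $p$ lies in an open $2$-cell, in an open edge or at a vertex of $X$.

\begin{remark}\label{rmk:transfer}
By Robinson's theorem \cite{Rob}, two algebraically closed, nontrivially valued fields satisfy the same first-order statements if their characteristics and residue characteristics agree. We may enlarge $K$ to make the valuation nontrivial. So, in proving a first-order statement, we may assume that $K$ is complete and discretely valued, with algebraically closed residue field $k$. We may also replace $K$ by finite extensions, rescaling the value group to $\ZZ$. All constructions with models below take place in this setting.
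\end{remark}

Fix finitely many tropical curves in $X$ with rational vertices. After a finite extension of $K$, there is a unimodular fan with support $\RR^3\times\RR_{\geq0}$, with all rays generated at height $0$ or $1$, that has the following two properties. At height $0$ it refines the fan of $\PP^3$. At height $1$ it induces a subdivision $\cP$ of $X$ whose $1$-skeleton contains the given curves. This follows from the triangulation theorem of \cite{KKMS}; see \cite[Section 2]{HK}. The fan defines a proper toric scheme over the valuation ring. Let $\cS$ be the closure of $U$ in that scheme.

On the chart of a cell, divide $F$ by a term that is minimal on the cell. Since $T$ is unimodular, the result restricts on the torus orbit of the cell to $1+\xi_1+\cdots+\xi_j$. Here $j\leq 3$, and the $\xi_i$ are part of a system of torus coordinates. Thus $\cS$ is transverse to all orbits in the special fiber. Hence $\cS$ is regular and strictly semistable. Its generic fiber $\widetilde S$ is a smooth compactification of $U$, with a morphism $\pi:\widetilde S\to S$.

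The special fiber $\cS_0$ has a smooth component $S_v$ for each vertex $v$ of $\cP$. It has a curve $C_e\simeq\PP^1$ for each edge $e$, and a point for each $2$-cell. The curves $C_e$ with $e\ni v$ form a normal crossing divisor on $S_v$. Its complement is the initial degeneration
\[
U_v\,=\,\{1+\xi_1+\cdots+\xi_j=0\}\,\subset\,(k^*)^3,\qquad j=\dim\tau(v).
\]
We write $u_e$ for the primitive direction of $e$, pointing away from $v$.

\begin{lemma}\label{lem:pic}
The map $\Lambda\mapsto(\Lambda\cdot C_e)_{e\ni v}$ is an isomorphism from $\Pic(S_v)$ onto the group of integer vectors $(\omega_e)$ with $\sum_e\omega_eu_e=0$.
\end{lemma}

\begin{proof}
The surface $U_v$ is the complement of a line arrangement in $\PP^2$, and its units are scalar multiples of characters of the torus. So $\Pic(S_v)$ is generated by the $C_e$, subject to the relations $\sum_e\langle\chi,u_e\rangle C_e=0$ for all characters $\chi$. The dual group therefore consists of the vectors in the statement. Since $S_v$ is a smooth rational surface, the intersection form identifies $\Pic(S_v)$ with its dual.
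\end{proof}

Every line bundle $\cL$ on $\cS$ thus gives a balanced weighting $\cyc(\cL)=\sum_e\deg(\cL|_{C_e})\,e$ of the edges of $\cP$. This weighting determines all restrictions $\cL|_{S_v}$. Intersection numbers are constant in flat families, so on $\widetilde S$ we have
\begin{equation}\label{eq:sum}
\cL_K\cdot\cM_K\,=\,\sum_v\cL|_{S_v}\cdot\cM|_{S_v}.
\end{equation}
We shall also use the following observation.

\smallskip\noindent
$(*)$ \emph{Let $Z\subset U_v$ be a smooth closed rational curve. Suppose that the orders of the torus coordinates at the punctures of $Z$ are distinct vectors $u_e$. Then the closure of $Z$ in $S_v$ is a smooth $\PP^1$. It meets each of these $C_e$ once, transversally, and it meets no other $C_e$.}
\smallskip

\noindent
Indeed, a branch with order vector $u_e$ ends in the open orbit of $e$, and a local equation of $C_e$ has order one on it.

\begin{lemma}\label{lem:line}
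Let $L\subset S$ be a line over $K$ that meets $U$, with $\trop(L)$ in the $1$-skeleton of $\cP$. Its closure $\overline L$ in $\cS$ satisfies $\cyc(\cO(\overline L))=\trop(L)$.
\end{lemma}

\begin{proof}
A point of the torus specializes to the orbit of the open cell that contains its valuation. So $\overline L$ misses the points given by the $2$-cells of $\cP$, and it contains no $C_e$. The divisor $\overline L|_{S_v}$ is therefore the closure of the initial degeneration of $L$ at $v$. This is empty if $v\notin\trop(L)$. Otherwise it is a reduced line, with one puncture for each edge of $\trop(L)$ at $v$. Now apply $(*)$.
\end{proof}

\begin{theorem}\label{thm:distinct}
Let $S\subset\PP^3$ be a tropically smooth surface, of any degree and any support, over any valued field $K$. If $S$ contains only finitely many lines over $\overline K$, then these have distinct tropicalizations in $\mathbb{TP}^3$. If moreover $S$ is smooth and $K$ is henselian, then all lines on $S$ are defined over $K$.
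\end{theorem}

\begin{proof}
Having finitely many lines is a constructible condition on $F$. The tropicalization of a line is given by the valuations of its Pl\"ucker coordinates. So, in each degree, Remark~\ref{rmk:transfer} applies to the first assertion. Suppose that $L\neq L'$ have the same tropicalization. They lie in the same coordinate planes, and hence in at most one.

Suppose they lie in $\{w=0\}$. The form $F(x,y,z,0)$ is nonzero, and it has two linear factors with the same tropical curve. So its own tropical curve has an edge of weight at least two. This contradicts the unimodularity of $T$.

Hence $L$ and $L'$ meet $U$. Choose $\cP$ to contain their tropicalization. By Lemmas~\ref{lem:pic} and~\ref{lem:line}, the bundles $\cO(\overline L)$ and $\cO(\overline{L'})$ agree on each $S_v$. By (\ref{eq:sum}), the strict transforms in $\widetilde S$ satisfy
\[
\widetilde L\cdot\widetilde L\,=\,\widetilde L\cdot\widetilde L'\,\geq\,0.
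\]
A smooth rational curve of nonnegative self-intersection on a smooth surface moves in a family of positive dimension. The general member meets $U$ and has degree one in $\PP^3$. So $S$ contains infinitely many lines, a contradiction.

If $S$ is smooth, then its degree $d$ is at least three, and each line has self-intersection $2-d<0$. So the scheme of lines is \'etale over $K$. If $K$ is henselian, then the Galois group preserves the valuation. It preserves tropicalizations, and therefore it fixes every line.
\end{proof}

\begin{corollary}\label{cor:conj}
Conjecture 4.1 of \cite{PSS} is true. That conjecture and Theorem 3.5 of \cite{PSS} hold over every henselian valued field, including $\QQ_2$ and $\QQ_3$.
\end{corollary}

\begin{proof}
It suffices to check that the cubics in question are smooth. The restriction of $F$ to each torus orbit of $\PP^3$ is zero, or it defines a smooth, possibly empty, hypersurface \cite[Section 4.5]{MS}. This settles dense cubics. The octanomial (\ref{eq:oct}) vanishes on no coordinate plane. It has simple roots on the lines $x=y=0$ and $z=w=0$, which contain the four coordinate points. On $x=z=0$, the nonzero partial derivatives are $y(bw+fy)$ and $w(dy+hw)$. A singular point there would force $bd=fh$. Then a parallelogram facet of the Newton polytope would not be subdivided. The other three coordinate lines are symmetric.
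\end{proof}

In particular, \cite[Theorem 4.3]{PSS} is now unconditional. Every smooth tropical cubic over $\QQ_p$ comes from six points in $\PP^2$, and a basis of cubics through them, defined over $\QQ$. This answers Question 11 of \cite{RS}.

\section{Counting Components}\label{sec3}

From now on, $S$ is a tropically smooth dense cubic. A \emph{tropical line} is a balanced tree in $\RR^3$ with four ends, in the directions $e_x,e_y,e_z,e_w$, and with all weights one. Let $\Fano(X)$ be the set of tropical lines contained in $X$, topologized by their Pl\"ucker vectors. For $p\in\RR^3$ and $s\geq0$, we set
\[
\Gamma_s(p)\,=\,\text{the line with ends $e_x,e_y$ at $p$ and ends $e_z,e_w$ at $p+s(e_z+e_w)$}.
\]
If $\tau(p)$ is the tetrahedron (\ref{eq:exc}), then $\Gamma_s(p)\subset X$ for all $s\geq0$. Indeed, the minimal monomials are $yzw,zw^2$ on the end $e_x$, they are $x^3,zw^2$ on the end $e_y$, and they are $x^3,x^2y$ on the rest of $\Gamma_s(p)\setminus\{p\}$. We call these lines \emph{exceptional}. They form an \emph{exceptional ray} in $\Fano(X)$.

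A line $L\subset S$ lies in no coordinate plane and contains no coordinate point. It may meet a coordinate line, say $z=w=0$. Then $\trop(L)$ has an end in direction $e_z+e_w$. At a point $q$ far out on that end, the monomials in $\tau(q)$ involve only $x$ and $y$. So we can \emph{fork} the end at $q$ into two ends $e_z,e_w$ inside $X$. The lines obtained by forking all such ends lie in one component of $\Fano(X)$. We regard their limit $\trop(L)$ as a member of that component.

\begin{theorem}\label{thm:main}
Let $S$ be a tropically smooth dense cubic over any valued field, and let $N$ be the number of exceptional tetrahedra in $T$. Then $N\leq2$, and $\Fano(X)$ has exactly $27+N$ connected components. The $N$ exceptional rays are components, and no line on $S$ tropicalizes into them. Each of the other $27$ components contains the tropicalization of exactly one line on $S$.
\end{theorem}

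Every smooth tropical cubic comes from a surface over a field with value group $\RR$. So the count applies to all of them.

\begin{corollary}
Every isolated tropical line on $X$ lifts to exactly one line on $S$. A smooth tropical cubic with finitely many tropical lines has exactly $27$.
\end{corollary}

\begin{example}\label{ex:HJ}
Order the monomials as
\[
\begin{matrix}
w^3,\ w^2z,\ wz^2,\ z^3,\ w^2y,\ wyz,\ yz^2,\ wy^2,\ y^2z,\ y^3,\\
w^2x,\ wxz,\ xz^2,\ wxy,\ xyz,\ xy^2,\ wx^2,\ x^2z,\ x^2y,\ x^3,
\end{matrix}
\]
and take the valuations $(44,0,1,15,19,0,9,t,4,0,38,0,15,16,4,1,33,16,14,29)$. For $1<t<3$ we get the triangulation of Hampe and Joswig, as listed in \cite[Example 2.1]{JPS}. Its exceptional tetrahedra are $\{y^3,xy^2,wxz,w^2z\}$ and $\{y^3,xy^2,wxz,wz^2\}$. This explains their count $26+3=27+2$. For $0<t<1$, the edge $\{w^2z,xy^2\}$ is flipped to $\{wy^2,wxz\}$, and $N=1$. The honeycomb triangulation in \cite{PV} has $N=0$. So $27$, $28$ and $29$ components all occur.
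\end{example}

We prepare the proof with a local analysis. Let $p$ be a point on $\Gamma\in\Fano(X)$, with outgoing directions $u_1,\ldots,u_r$. These are the indicator vectors of a partition of the variables. Any $r-1$ of them extend to a basis of $\ZZ^4/\ZZ\one$. We define the \emph{level} $a_i$ and the vector $\alpha_i$ of $u_i$ by
\[
a_i=\min_{m\in\tau(p)}\langle m,u_i\rangle,\qquad
\alpha_i=\bigl(\langle m,u_i\rangle-a_i\bigr)_{m\in\tau(p)}.
\]
Each $\alpha_i$ has at least two zero entries, because $\Gamma\subset X$. Since $F$ is a cubic,
\begin{equation}\label{eq:levels}
\alpha_1+\cdots+\alpha_r=n\one,\qquad\text{where}\quad n=3-(a_1+\cdots+a_r).
\end{equation}
By unimodularity, the map $\ZZ^4/\ZZ\one\to\ZZ^{\tau(p)}/\ZZ\one$, $u\mapsto(\langle m,u\rangle)_m$, is onto. It is bijective if $\tau(p)$ is a tetrahedron. Most of the next lemma is known \cite{Vig,BS,Gei}.

\begin{lemma}\label{lem:local}
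\begin{enumerate}
\item If $\tau(p)$ is an edge, then $n=0$ and $r\leq3$.
\item If $\tau(p)$ is a triangle, then either $r=2$ and $\Gamma$ runs along an edge of $X$, or $n=1$ and three of the $\alpha_i$ are the three unit vectors.
\item If $\tau(p)$ is a tetrahedron and $r=2$, then the $\alpha_i$ are $(1,1,0,0)$ and $(0,0,1,1)$, up to order.
\item If $\tau(p)$ is a tetrahedron and $r=n=3$, then, after permuting variables, the directions are $e_x$, $e_y$, $e_z+e_w$, and $\tau(p)$ is either (\ref{eq:exc}) or $\{x^3,x^2y,y^2z,z^2w\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear, and (3) holds because the $\alpha_i$ are primitive. In (2), each $\alpha_i$ is a multiple of a unit vector. If $n=0$, all directions are parallel to the edge of $X$. If $n>0$, then $r\in\{3,4\}$, and two of the $\alpha_i$ are $n$ times a unit vector. Together with one more vector, they generate $\ZZ^3/\ZZ\one$. This forces $n=1$.

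Now let $\tau(p)$ be a tetrahedron and $n=3$. The supports of size two of the $\alpha_i$ form a graph on four nodes. This graph is connected, for any $r$. Otherwise a proper nonempty subset of the $\alpha_i$ would have a sum divisible by $3$, whereas such a sum is primitive.

For $r=3$ the graph is a tree. It is not a star, because the $\alpha_i$ have rank two modulo $3$. So the vectors are
\[
(3,b,0,0),\quad(0,3-b,3-c,0),\quad(0,0,c,3),\qquad b,c\in\{1,2\}.
\]
The middle one is primitive, so we may assume $b=2$. All levels are zero. Thus two of the vectors list the exponents of single variables, and the remaining one is a sum $\beta+\beta'$ of two such lists. The $\alpha_i$ and $\beta$ generate $\ZZ^4/\ZZ\one$. So $\lambda(\beta)=\pm1$, where $\lambda$ is the primitive linear form that kills the $\alpha_i$.

For $c=2$ we have $\lambda=(2,-3,3,-2)$. Up to symmetry, the only solution is $\beta=(0,0,1,1)$, $\beta'=(0,0,1,2)$, and this gives (\ref{eq:exc}). For $c=1$ we have $\lambda=(-4,6,-3,1)$. The only solution is $\{\beta,\beta'\}=\{(0,0,1,2),(0,0,0,1)\}$, and this gives the other tetrahedron.
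\end{proof}

We return to the model $\cS$ of Section~\ref{sec2}.

\begin{lemma}\label{lem:onto}
Every balanced integer weighting of the edges of $\cP$ equals $\cyc(\cL)$ for some line bundle $\cL$ on $\cS$.
\end{lemma}

\begin{proof}
The Newton polytope has no interior lattice point. So the closure of each region of $\RR^3\setminus X$ is an unbounded pointed polyhedron, which deformation retracts onto its boundary. Hence $X$ is contractible. Each cell of $\cP$ is the product of a simplex and a cone, so $X$ deformation retracts onto the complex $B$ of bounded cells. Thus $B$, which is the dual complex of $\cS_0$, is contractible.

Lemma~\ref{lem:pic} gives line bundles on the $S_v$ whose degrees agree on the double curves. Choose isomorphisms along these curves. The discrepancies at the triple points define a class in $H^2(B,k^*)=0$. After rescaling the isomorphisms, the bundles therefore glue to a line bundle on $\cS_0$. The exact sequence
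\begin{equation}\label{eq:MV}
0\to\cO_{\cS_0}\to\bigoplus_v\cO_{S_v}\to\bigoplus_{e\text{ bounded}}\cO_{C_e}\to\bigoplus_{\text{triangles}}k\to0
\end{equation}
gives $H^2(\cS_0,\cO)=H^2(B,k)=0$, because all strata are rational. So the bundle extends to each successive thickening of $\cS_0$. By Grothendieck's existence theorem, it extends to $\cS$.
\end{proof}

For $\Gamma\in\Fano(X)$ in the $1$-skeleton of $\cP$, choose $\cL_\Gamma$ with $\cyc(\cL_\Gamma)=\Gamma$. Each curve in $\widetilde S\setminus U$ belongs to a ray $u$ at height $0$. The curves for $u$ together specialize to the sum of the $C_e$ over the unbounded edges $e$ of direction $u$. So $\cL_\Gamma$ has degree one on the strict transforms of the four coordinate plane sections, and degree zero on all curves contracted by $\pi$. Its generic fiber is therefore the pullback of a class $[\Gamma]\in\Pic(S)$ with
\[
[\Gamma]\cdot H=1,\qquad\text{where $H=-K_S$ is the hyperplane class.}
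\]
Recall that the intersection form is negative definite on $H^\perp$. In particular, $3[\Gamma]^2\leq1$.

\begin{proposition}\label{prop:square}
If $\Gamma$ is exceptional, then $[\Gamma]^2=-3$. Otherwise $[\Gamma]^2=-1$, and $[\Gamma]$ is the class of one of the $27$ lines.
\end{proposition}

\begin{proof}
For a vertex $v$ of $\cP$ on $\Gamma$, let $g_v$ be the arithmetic genus of the class $\Lambda_v=\cL_\Gamma|_{S_v}$. We compute $\chi(\cO)-\chi(\cL_\Gamma^{-1})$ on both fibers. On the generic fiber it is $(1-[\Gamma]^2)/2$. On $\cS_0$, by (\ref{eq:MV}), it is $\sum_{v\in\Gamma}(1-g_v)$ minus the number of bounded edges of $\cP$ in $\Gamma$. Since $\Gamma$ is a tree,
\begin{equation}\label{eq:square}
[\Gamma]^2\,=\,-1+2\sum_{v\in\Gamma}g_v.
\end{equation}

If $v$ is not a vertex of $X$, then $(*)$ shows that $g_v=0$. Indeed, for $r=2$ we take a coset of a one-dimensional torus. For $r=3$ in a $2$-cell, we take a general line in $U_v\simeq(k^*)^2$, in suitable coordinates. In the last case of Lemma~\ref{lem:local}(2), we take the graph of $\xi_3=\xi_1^a\xi_2^b(\xi_1-c)^\epsilon$ over $1+\xi_1+\xi_2=0$. Here $c\neq0,-1$, and the exponents $a,b\in\ZZ$ and $\epsilon\in\{0,\pm1\}$ are read off from the directions.

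Let $v$ be a vertex of $X$. Then $U_v$ is the complement of four lines $\xi_i=0$ in general position in $\PP^2$, indexed by $\tau(v)$. The surface $S_v$ is an iterated blow-up of $\PP^2$ over their six intersection points. By (\ref{eq:levels}), the class $\Lambda_v$ has degree $n$. Its multiplicities $\mu_q$ at the centers of the blow-ups are determined by its degrees on the exceptional curves.

Over the point $\xi_i=\xi_j=0$, these are the multiplicities of an explicit curve germ. It has one branch $(\xi_i,\xi_j)=(t^a,t^b)$ for each vector $\alpha$ with support $\{i,j\}$ and entries $(a,b)$. The strict transform of this germ in $S_v$ is smooth. Writing $\delta_{ij}$ for its delta invariant, we get
\[
g_v\,=\,\binom{n-1}{2}-\sum_q\binom{\mu_q}{2}\,=\,\binom{n-1}{2}-\sum_{i<j}\delta_{ij}.
\]
The pairs $(a,b)$ of one germ are distinct and primitive, and their sum is at most $(n,n)$, where $1\leq n\leq3$. So the germ is singular only in the following cases, up to swapping $i$ and $j$:
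\[
\{(3,2)\},\qquad\{(2,1),(1,1)\},\qquad\{(2,1),(1,2)\}.
\]
These are a cusp and two nodes. In each case $n=3$ and $\delta_{ij}=1$. Two singular germs must have complementary supports. Hence $g_v\geq0$, unless there are exactly two singular germs, in which case $g_v=-1$.

In that case, the graph in the proof of Lemma~\ref{lem:local} is connected. So the vectors are $(3,2,0,0)$, $(0,1,1,0)$ and $(0,0,2,3)$, where for $r=4$ the last one is split into $(0,0,1,1)$ and $(0,0,1,2)$. For $r=3$ this is the case $c=2$ of that proof. For $r=4$ the vectors are the exponent lists of (\ref{eq:exc}). Either way, $\Gamma$ is exceptional. Conversely, an exceptional line has these vectors at the only vertex of $X$ that it contains, so (\ref{eq:square}) gives $-3$.

For any other line, (\ref{eq:square}) shows that $[\Gamma]^2$ is odd and at least $-1$. Since $3[\Gamma]^2\leq1$, it equals $-1$. On a smooth cubic surface, the classes of degree $1$ and square $-1$ are those of the $27$ lines.
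\end{proof}

We next need the divisor $\dv(\varphi)$ of a piecewise affine function with integer slopes on $X$; see \cite{AR}. To get its weight on an edge, subtract an integral affine function so that $\varphi$ vanishes on the edge. Then add the slopes of $\varphi$ in the primitive normal directions of the adjacent $2$-cells. The result is balanced.

\begin{proposition}\label{prop:classes}
Two tropical lines $\Gamma,\Gamma'$ in the $1$-skeleton of $\cP$ lie in the same component of $\Fano(X)$ if and only if $[\Gamma]=[\Gamma']$.
\end{proposition}

\begin{proof}
Put $\cM=\cL_{\Gamma'}\otimes\cL_\Gamma^{-1}$. For each vertex $v$ of $\cP$, write $\cM|_{S_v}=\sum_eb_eC_e$. Let $\psi_v$ be a function on the open star of $v$ that is affine on cells and has slope $b_e$ along $u_e$. Then
\begin{equation}\label{eq:psi}
\dv(\psi_v)\,=\,\cyc(\cM)\,=\,\Gamma'-\Gamma\qquad\text{on the open star of $v$.}
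\end{equation}
To see this on an edge $e$, subtract a character to get $b_e=0$. Both weights are then the sum of the $b_{e'}$ over the edges $e'$ at $v$ that span a $2$-cell with $e$. The overlap of two open stars contains no vertex. Along an edge, balancing is the only linear relation among the normal directions. So (\ref{eq:psi}) implies that $\psi_v-\psi_{v'}$ is locally the restriction of an affine function.

\emph{The class is constant on components.} Let $\Theta\in\Fano(X)$ be arbitrary. At each point of $\Theta$, add the outgoing slopes along $\Theta$ of some $\psi_v$ defined there. By balancing, the choice of $v$ is irrelevant. Let $D(\Theta)$ be the sum of these numbers over all points. If $\Theta$ is in the $1$-skeleton, then $D(\Theta)=([\Gamma']-[\Gamma])\cdot[\Theta]$, by (\ref{eq:sum}).

We claim that $D$ is locally constant. Cut $\Theta$ into finitely many pieces, so that each bounded piece lies in an open star and each unbounded piece lies in an open cell. Choose each cut point in the interior of a segment of $\Theta$ that lies in an open cell $\sigma$. A bounded piece contributes the sum of the outward slopes of its $\psi_v$ at its cut points. An unbounded piece contributes zero. A nearby line in $\Fano(X)$ has nearby cut points, lying in cells $\sigma'$ that have $\sigma$ as a face. The slopes are unchanged, since $\psi_v$ is affine on $\sigma'$ and the direction of the line is parallel to $\sigma$. The unbounded pieces remain in open cells, since the recession cone of $\sigma'$ contains that of $\sigma$. This proves the claim.

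If $\Gamma$ and $\Gamma'$ are in one component, then $([\Gamma']-[\Gamma])^2=D(\Gamma')-D(\Gamma)=0$. The difference lies in $H^\perp$, so it is zero.

\emph{Lines with the same class are connected.} If $[\Gamma]=[\Gamma']$, then $\cM=\cO(\sum_vb_vS_v)$ for some integers $b_v$. Let $\varphi$ be the function on $X$ with $\varphi(v)=b_v$ that is affine on each cell of $\cP$ and constant in its recession directions. We can take $\psi_v=\varphi$ for all $v$, so $\Gamma'=\Gamma+\dv(\varphi)$. As for linear systems on tropical curves \cite{HMY}, we set
\[
\varphi_s=\max(\varphi,s),\qquad\Theta_s=\Gamma+\dv(\varphi_s)\qquad(s\in\RR).
\]
Then $\Theta_s=\Gamma$ for $s\gg0$ and $\Theta_s=\Gamma'$ for $s\ll0$. On an edge where $\varphi_s=s$, the weight of $\Theta_s$ is at least that of $\Gamma$. On an edge where $\varphi_s=\varphi$, it is at least that of $\Gamma'$. So all weights of $\Theta_s$ are nonnegative.

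For a ray $u$ at height $0$, project along $u$ the cells of $\cP$ whose recession cones contain $u$. This gives a metric graph $G_u$. The function $\varphi_s$ descends to $G_u$, and it is constant on the unbounded edges of $G_u$. Its divisor there has degree zero, and it records the ends of $\dv(\varphi_s)$ in direction $u$. All ends arise in this way. Hence $\Theta_s$ has exactly four ends, of weight one, in the directions $e_x,e_y,e_z,e_w$. A balanced complex with positive weights and degree one is a tropical linear space \cite[Theorem 6.5]{Fin}. Thus $\Theta_s\in\Fano(X)$.

The end of $\Theta_s$ in direction $e_x$ is a point of $G_{e_x}$. Its point mass differs from a fixed one by the distributional Laplacian of $\varphi_s$. Since $\varphi_s$ is continuous in $s$ for the supremum norm, this point moves continuously. The same holds for the other ends. The coordinates of the four ends give the Pl\"ucker vector, so $s\mapsto\Theta_s$ is a path in $\Fano(X)$.
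\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An exceptional tetrahedron contains an edge like $\{x^3,yzw\}$. The four edges of this kind cross at the barycenter of the Newton polytope, so $T$ has at most one. Project along that edge to $\RR^3/\RR\one$, with its symmetric metric. The tetrahedron (\ref{eq:exc}) occupies the sector between $(1,0,0)$ and $(0,1,2)$. Its angle is $150^\circ$. Hence $N\leq2$.

Consider all pairs of a valuation vector and a tropical Pl\"ucker vector for which the line lies on the surface. They form a closed set that is definable in $(\RR,+,<)$, hence a finite union of rational polyhedral cones. So $\Fano(X)$ is a union of boundedly many convex polyhedra, and connectivity is expressed by chains of bounded length. By quantifier elimination, the theorem is a Boolean combination of rational linear inequalities in the valuations of the $c_m$ and of the nonzero Pl\"ucker coordinates of the $27$ lines. Thus Remark~\ref{rmk:transfer} applies. Rational points are now dense in each component. Any finitely many rational tropical lines lie in the $1$-skeleton of one subdivision $\cP$, together with the tropicalizations of the $27$ lines.

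Let $L\subset S$ be a line, and let $\Gamma$ be $\trop(L)$, forked at rational points if necessary. We claim that $[\Gamma]=L$. Put $\Lambda_v=\cL_\Gamma|_{S_v}$ and $\Lambda'_v=\cO(\overline L)|_{S_v}$. These classes agree, except at and beyond a fork, where $S_v$ is a toric surface. At the fork we have $\Lambda_v\cdot\Lambda_v'=\Lambda_v^2=1$, and beyond it both numbers are zero. So $[\Gamma]\cdot L=[\Gamma]^2$, by (\ref{eq:sum}). Then $([\Gamma]-L)^2=-[\Gamma]^2-1\geq0$. Since $[\Gamma]-L\in H^\perp$, the claim follows.

By Propositions~\ref{prop:square} and~\ref{prop:classes}, the $27$ lines land in distinct components. Every rational non-exceptional line lies in one of these, and no component contains both an exceptional and a non-exceptional rational line. The exceptional rays are closed, and they are disjoint because an exceptional line contains only one vertex of $X$. By density, each exceptional ray is a component, and there are no further components.
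\end{proof}

\section{Families of Lines}\label{sec4}

It remains to find the lift inside a component that is not a point. Up to permuting the variables, we consider three kinds of rays $\{\Gamma_s(p):s\geq0\}$ in $\Fano(X)$:
\begin{itemize}
\item[(E)] $\tau(p)$ is the exceptional tetrahedron (\ref{eq:exc}).
\item[(I)] $\tau(p)=\{x^3,x^2y,y^2z,z^2w\}$.
\item[(J)] $\tau(p)=\{x^2y,xy^2,xyz\}$, and the ends $e_x,e_y$ both terminate in the open $2$-cell dual to one edge $\{z^{j+1}w^{2-j},z^jw^{3-j}\}$.
\end{itemize}
These are the families 3I-2, 3I-1 and 3J of \cite{Gei,PV}. The \emph{dual plane} of an edge of $T$ is the affine span of the dual $2$-cell. We call $X$ \emph{general} if any edges of $T$ that form a forest, and whose dual planes have a common point, have linearly independent directions. This excludes finitely many hyperplanes from each secondary cone. The next result is essentially the classification of families by Panizzut and Vigeland \cite[Theorem 1]{PV}. We give a proof for the present notion of generality.

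\begin{proposition}\label{prop:general}
If $X$ is general, then each component of $\Fano(X)$ is a point or a ray of type {\rm (E)}, {\rm (I)} or {\rm (J)}.
\end{proposition}

\begin{proof}
Follow a ray in $X$ from a point $p$, in a direction $u\in\{0,1\}^4$ of level $a$. By Lemma~\ref{lem:local}(2,3), the simplex $\tau$ changes along the open ray only at vertices of $X$. There it passes from an edge to the opposite edge, and the level drops by one. The final level is $0$. So the ray passes through $a$ vertices. It yields $a$ \emph{new edges} of $T$, of levels $a-1,\ldots,0$. These are orthogonal to $u$, they are disjoint from each other and from $\tau(p)$, and their dual planes contain $p$.

Consider an open segment of lines in $\Fano(X)$ along which each vertex of the line varies linearly in a fixed open cell of $X$. An edge of the line \emph{moves} if its affine span varies. For almost all members, a moving edge contains no vertex of $X$. So a moving end has level $0$.

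Suppose the lines have a $4$-valent vertex. It slides along an edge of $X$, and $n=1$. Three ends move, and the fourth stays in that edge. So all levels vanish, contradicting (\ref{eq:levels}). Hence there are two vertices, say $p$ with ends $e_x,e_y$ and $q$ with ends $e_z,e_w$.

Suppose the bounded edge moves. Its levels at $p$ and at $q$ add up to $3$. If one of the two vertices lies in an edge of $X$, then both its ends move, and the bounded edge has level $2$ there. The two vertices cannot lie in the same open $2$-cell. So we may assume that $p$ lies in an edge and $q$ lies in a $2$-cell. At $q$, the bounded edge has level $1$, and one end moves. So the other end has level $2$. Its two new edges and $\tau(q)$ are disjoint and orthogonal to one direction. This contradicts generality.

Hence one vertex, say $q$, slides along the bounded edge. By Lemma~\ref{lem:local}(2) it lies in a $2$-cell. Both its ends move, so $\tau(q)$ involves only $x$ and $y$. Therefore $X$ contains all three rays from $p$ in the directions $e_x$, $e_y$, $e_z+e_w$. They yield $3-n$ new edges, counted with repetition. An edge shared by two of the rays is parallel to the exponent vector of $z/w$.

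If $\tau(p)$ is a tetrahedron, then generality allows no new edge. So $n=3$, and we have type (E) or (I). If $\tau(p)$ is a triangle, then the two new edges coincide. This edge has level $0$ for two of the rays, which must be $e_x$ and $e_y$. So the levels at $p$ are $1,1,0$, and Lemma~\ref{lem:local}(2) gives type (J). If $\tau(p)$ is an edge, then it is parallel to $z/w$. By generality, the three new edges are distinct and form a triangle. So each ray yields one of them, of level $0$. The one for $e_z+e_w$ must then join $x^3$ and $y^3$, which is impossible.

There are finitely many rays of the three types, and they are pairwise disjoint. Indeed, $p$ is the only vertex of $\Gamma_s(p)$ outside the open $2$-cells, and $\tau(p)$ determines the pair $\{z,w\}$. This completes the proof.
\end{proof}

The next theorem does not assume that $X$ is general. We write $\Gamma_\infty(p)$ for the limit of $\Gamma_s(p)$, which has an end in direction $e_z+e_w$.

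\begin{theorem}\label{thm:position}
Suppose that $\Fano(X)$ contains a ray of type {\rm (I)} or {\rm (J)} based at $p$, and set $h(m)=\val(c_m)+\langle m,p\rangle$. The line on $S$ that belongs to its component tropicalizes to $\Gamma_s(p)$ for some $s\in[0,\infty]$. Here $s$ is at least the minimum of the following list, with equality if the minimum is attained only once.
\begin{itemize}
\item[\rm (I)] The number $\val(2)$, and the ten numbers $h(m)-h(x^3)$ for $m$ in
\[
\mathcal B=\{y^3,\ xy^2,\ xyz,\ xyw,\ xz^2,\ xzw,\ xw^2,\ yz^2,\ yzw,\ yw^2\}.
\]
\item[\rm (J)] The twelve numbers $h(m)-h(z^jw^{3-j})$, for $m$ divisible by exactly one of $x$ and $y$.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $K$ is complete and algebraically closed, and we rescale the variables so that $p=0$. Congruences are modulo the maximal ideal. Consider a line $z=\alpha x+\beta y$, $w=\gamma x+\delta y$ whose four coefficients are units. It tropicalizes to $\Gamma_s(0)$, where $s=\val(\Delta)$ and $\Delta=\alpha\delta-\beta\gamma$. By Theorem~\ref{thm:main}, it suffices to find such a line on $S$ and to estimate $\Delta$.

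(I) Rescale so that $F$ is $x^3+x^2y+y^2z+z^2w$ plus $16$ terms $c_mm$ with $\val(c_m)>0$. The cubic given by the first four terms contains the line $z=-x-y$, $w=y-x$. Along that line, its derivatives in $z$ and $w$ are $2x^2-y^2$ and $(x+y)^2$. Their resultant is $1$. By Hensel's lemma the line deforms uniquely, and $\Delta$ is a power series over $\ZZ$ in the $16$ coefficients, with constant term $-2$. So $s=0$ unless the residue characteristic is $2$.

We show that this series vanishes modulo $2$ and the $c_m$ with $m\in\mathcal B$. Over the quotient ring, $F=x^2(x+y+\ell_1)+y^2\ell_2+c$, where $\ell_1,\ell_2,c$ are forms in $z,w$. On the plane $x+y+\ell_1+\ell_2=0$, it becomes the binary cubic $(\ell_1+\ell_2)^2\ell_2+c\equiv z^2(z+w)$. The simple factor lifts, and it cuts out our line. On this line $z$ and $w$ are proportional, so $\Delta=0$. Therefore
\[
\Delta=2u_0+\sum_{m\in\mathcal B}u_mc_m
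\]
for power series $u_0,u_m$, where $u_0$ has constant term $-1$.

It remains to see that each $u_m$ has odd constant term. Modulo $2$, the derivatives $\dot z,\dot w$ of the line with respect to $c_m$ satisfy $m+y^2\dot z+(x+y)^2\dot w=0$. The derivative of $\Delta$ is the value of $\dot z+\dot w$ at $x=y=1$. Substitute $(x,y,z,w)=(1+t,1,t,t)$. That value is then the sum of the coefficients of $t^0$ and $t^2$ in $m$. This sum is $1$ for every $m\in\mathcal B$.

(J) The two monomials $z^{j+1}w^{2-j}$ and $z^jw^{3-j}$ are the only minimizers of $h$ among the monomials free of $x$, and also among those free of $y$. After rescaling, we can thus write
\[
F\,=\,xy\,\ell+\epsilon\,\bigl(b(z,w)+g(x,z,w)+g'(y,z,w)\bigr).
\]
Here $\val(\epsilon)>0$, $\ell\equiv x+y+z$ and $b\equiv z^jw^{2-j}(z+w)$. The forms $g\equiv0$ and $g'\equiv0$ consist of the twelve monomials in the statement. We seek a line $\ell=\epsilon\mu$, $z+w=\nu$, where $\mu,\nu$ are linear forms in $x,y$. It lies on $S$ if $xy\mu+b+g+g'$ vanishes on it. The reduction of this equation has the solution $\mu=\nu=0$. Its linearization $(\mu,\nu)\mapsto xy\mu\pm(x+y)^2\nu$ is invertible. Hensel's lemma gives a line with $z\equiv-x-y$ and $w\equiv x+y$.

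Put $\rho=\gamma/\alpha$ and $\rho'=\delta/\beta$. The points $(\alpha^{-1}:0:1:\rho)$ and $(0:\beta^{-1}:1:\rho')$ lie on $S$. Hence
\[
b(1,\rho)-b(1,\rho')\,=\,g'(\beta^{-1},1,\rho')-g(\alpha^{-1},1,\rho).
\]
Both $\rho$ and $\rho'$ reduce to the simple root $-1$ of $b(1,\cdot)$. So the left side is a unit times $\Delta$. The right side is a sum of twelve terms $u_mc_m/\epsilon$ with $u_m\equiv\pm1$.
\end{proof}

Thus, outside finitely many hyperplanes, the $27$ tropicalizations are known completely. They are the isolated tropical lines, together with the member given by Theorem~\ref{thm:position} on each ray of type (I) or (J). The value $s=0$ for type (I), in residue characteristic other than $2$, agrees with the obstructions in \cite{BS,Gei}.

Geiger \cite[Section 2]{Gei} asks whether every member of a family of type (J) lifts to some surface with tropicalization $X$. She asks the same for type (I) in residue characteristic $2$. Both answers are negative, because the minimum in Theorem~\ref{thm:position} is then positive.

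\begin{example}\label{ex:tie}
For $1<t<3$, the surface in Example~\ref{ex:HJ} has a ray of type (J), with triangle $\{w^2z,wz^2,wxz\}$ and edge $\{xy^2,y^3\}$. Its base point has $(x,y,z,w)$-coordinates $(1,2,0,1)$. In the list of twelve numbers, $wy^2$ contributes $t-1$ and $xyz$ contributes $1$. The other ten are at least $2$. So $s=\min(t-1,1)$ for $t\neq2$, over every field. For $t=2$, we have $s=1$ if the leading coefficients of these two terms are generic, and $s>1$ if they are chosen to cancel. In this case $X$ determines the component of the line, but not its position in the component.
\end{example}

\begin{thebibliography}{99}
\small

\bibitem{AR} L.~Allermann and J.~Rau: \emph{First steps in tropical intersection theory}, Math. Z. 264 (2010).

\bibitem{BK} T.~Bogart and E.~Katz: \emph{Obstructions to lifting tropical curves in surfaces in 3-space}, SIAM J. Discrete Math. 26 (2012), arXiv:1101.0297.

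\bibitem{BS} E.~Brugall\'e and K.~Shaw: \emph{Obstructions to approximating tropical curves in surfaces via intersection theory}, Canad. J. Math. 67 (2015), arXiv:1110.0533.

\bibitem{Car} D.~Cartwright: \emph{Tropical complexes}, arXiv:1308.3813.

\bibitem{CD} M.~A.~Cueto and A.~Deopurkar: \emph{Anticanonical tropical cubic del Pezzos contain exactly 27 lines}, arXiv:1906.08196.

\bibitem{Fin} A.~Fink: \emph{Tropical cycles and Chow polytopes}, Beitr. Algebra Geom. 54 (2013).

\bibitem{Gei} A.~Geiger: \emph{On realizability of lines on tropical cubic surfaces and the Brundu-Logar normal form}, Le Matematiche 75 (2020) 651--671.

\bibitem{HMY} C.~Haase, G.~Musiker and J.~Yu: \emph{Linear systems on tropical curves}, Math. Z. 270 (2012).

\bibitem{HJ} S.~Hampe and M.~Joswig: \emph{Tropical computations in polymake}, arXiv:1612.02581.

\bibitem{HK} D.~Helm and E.~Katz: \emph{Monodromy filtrations and the topology of tropical varieties}, Canad. J. Math. 64 (2012).

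\bibitem{JPS} M.~Joswig, M.~Panizzut and B.~Sturmfels: \emph{The Schl\"afli fan}, arXiv:1905.11951.

\bibitem{KKMS} G.~Kempf, F.~Knudsen, D.~Mumford and B.~Saint-Donat: \emph{Toroidal Embeddings I}, Lecture Notes in Mathematics 339, Springer, 1973.

\bibitem{MS} D.~Maclagan and B.~Sturmfels: \emph{Introduction to Tropical Geometry}, American Mathematical Society, 2015.

\bibitem{PSS} M.~Panizzut, E.~C.~Sert\"oz and B.~Sturmfels: \emph{An octanomial model for cubic surfaces}, arXiv:1908.06106.

\bibitem{PV} M.~Panizzut and M.~D.~Vigeland: \emph{Tropical lines on cubic surfaces}, arXiv:0708.3847.

\bibitem{RS} K.~Ranestad and B.~Sturmfels: \emph{Twenty-seven questions about the cubic surface}, arXiv:1912.07347.

\bibitem{Rob} A.~Robinson: \emph{Complete Theories}, North-Holland, 1956.

\bibitem{Vig} M.~D.~Vigeland: \emph{Smooth tropical surfaces with infinitely many tropical lines}, Ark. Mat. 48 (2010) 177--206.

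\end{thebibliography}

\end{document}
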